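\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The Integral Bailey Lemma]
{A simple proof of the integral Bailey lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spiridonov's Bailey lemma for elliptic hypergeometric integrals is proved
from the product definition of the elliptic gamma function. The elliptic
beta integral is evaluated along the way, on its whole unit circle domain
at once, by a comparison of Laurent coefficients and a Poisson integral.
No density argument, analytic continuation, or residue calculus is needed.
\end{abstract}

\maketitle

Bailey lemmas turn one identity of hypergeometric type into infinitely
many. Spiridonov \cite{spi:tree} found such a lemma for integrals. He
deduced it, by a change of the order of integration, from his elliptic
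beta integral \cite{spi:beta}. All the difficulty lies in that evaluation,
so a proof of the lemma has to be judged together with a proof of the
beta integral.

The standard short proof of the beta integral is that of \cite{spi:short}.
It is the one presented in \cite{ros:notes} and \cite{spi:intro}, and it
is the model for recent work such as \cite{cgs}. Other proofs are contained
in the papers of Rains \cite{rai:trans} and of Ito and Noumi \cite{ito-nou}
on multiple integrals. The proofs by difference equations in these works
first show that the ratio of the two sides is constant when the bases are
generic, or when one of them is small. They then continue the integral
beyond the domain where the unit circle is an admissible contour, find the
constant from residues, and remove the restriction on the bases.

In this note the bases stay fixed and the parameters stay in the unit disc.
We start from one difference relation, due to Rains. Together with the
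permutation symmetry, it forces every nonconstant Laurent coefficient of
the ratio to vanish. The constant is then the boundary value of a Poisson
integral. Only textbook complex analysis is assumed. A detailed comparison
with the earlier arguments follows the proof.

Let $\T$ be the unit circle with positive orientation, and let $|p|,|q|<1$.
Put $(z;p)_\infty=\prod_{j\geq0}(1-zp^j)$ and
\begin{gather*}
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\kappa=\frac{(p;p)_\infty(q;q)_\infty}{4\pi i},\\
\Gamma(z)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/z}{1-zp^jq^k},\qquad
\gamma(z)=(1-z)\Gamma(z).
\end{gather*}
A list of arguments stands for a product, and so does each sign $\pm$.
For example, $\Gamma(a,bz^\pm)=\Gamma(a)\Gamma(bz)\Gamma(b/z)$, and
$\Gamma(tw^\pm z^\pm)$ has four factors.

The following facts, for $pq\neq0$, are read off from the products.
The zeros of $\theta(z;p)$ are simple and form the set $p^{\mathbb Z}$.
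The function $\gamma$ is symmetric in $p$ and $q$, holomorphic for
$0<|z|\leq1$, and nonzero for $|pq|<|z|\leq1$. Moreover,
\begin{gather}
\theta(p/z;p)=\theta(z;p),\qquad \theta(pz;p)=-z^{-1}\theta(z;p),
\label{theta}\\
\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad \Gamma(z)\Gamma(pq/z)=1,\qquad
4\pi i\kappa\,\gamma(1)=1.
\label{gamma}
\end{gather}
In particular,
\begin{equation}\label{weight}
\frac{1}{\Gamma(z^{\pm2})}=\frac{\Gamma(pqz^2)}{\Gamma(z^2)}
=\theta(z^{-2};p)\,\theta(z^2;q)
\end{equation}
is holomorphic for $z\neq0$.

For $\mathbf t=(t_1,\dots,t_6)$ with $|t_j|<1$ and $t_1\cdots t_6=pq\neq0$,
define
\[
\rho(z;\mathbf t)=\frac{\prod_{j=1}^6\Gamma(t_jz^\pm)}
{\Gamma(z^{\pm2})\prod_{1\leq j<k\leq6}\Gamma(t_jt_k)},\qquad
R(\mathbf t)=\kappa\int_\T\rho(z;\mathbf t)\frac{dz}{z}.
\]
The elliptic beta integral is the formula
\begin{equation}\label{beta}
R(\mathbf t)=1.
\end{equation}
It will be established in the proof of Theorem 1. The next definition and
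both theorems below are due to Spiridonov \cite{spi:tree}.

\begin{definition}
Let $0<|t|<1$ and let $\alpha(z,t)$ be integrable in $z\in\T$. We call
$\alpha,\beta$ an {\em integral elliptic Bailey pair} with respect to $t$ if
\begin{equation}\label{pair}
\beta(w,t)=\kappa\int_\T\Gamma(tw^\pm z^\pm)\,\alpha(z,t)\frac{dz}{z},
\qquad w\in\T.
\end{equation}
\end{definition}

\begin{theorem}
Let $s,t,u$ be complex numbers with $|s|,|t|,|u|<1$ and $|pq|<|t^2s^2u|$,
and let $\alpha,\beta$ be an integral elliptic Bailey pair with respect
to $t$. For $w\in\T$ put
\begin{align}
\alpha'(w,st)&=\frac{\Gamma(tuw^\pm)}{\Gamma(ts^2uw^\pm)}\,\alpha(w,t),
\label{a1}\\
\beta'(w,st)&=\kappa\frac{\Gamma(t^2s^2,t^2suw^\pm)}{\Gamma(s^2,t^2,suw^\pm)}
\int_\T\frac{\Gamma(sw^\pm x^\pm,ux^\pm)}{\Gamma(x^{\pm2},t^2s^2ux^\pm)}
\,\beta(x,t)\frac{dx}{x}.
\label{b1}
\end{align}
Then $\alpha',\beta'$ is an integral elliptic Bailey pair with respect to $st$.
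\end{theorem}

\begin{proof}
Steps 1--3 prove \eqref{beta}, and Step 4 deduces the theorem. In Steps 1--3
we may assume by symmetry that $0<|p|\leq|q|$. Fix $h$ with $h^2=q$, and
note that $|p/h|<1$.

\smallskip
{\em Step 1. A reflection.}
Take triples $\mathbf a=(a_1,a_2,a_3)$ and $\mathbf b=(b_1,b_2,b_3)$ of
points of the open unit disc whose products $A=a_1a_2a_3$ and $B=b_1b_2b_3$
satisfy $hAB=p$. We claim that
\begin{equation}\label{shift}
R(\mathbf a,h\mathbf b)=R(h\mathbf a,\mathbf b).
\end{equation}

We need the classical addition formula for theta functions, in the form
\begin{equation}\label{add}
g(z)+g(1/z)=\prod_{j<k}\theta(a_ja_k;p),\qquad
g(z)=\frac{\theta(a_1/z,a_2/z,a_3/z,Az;p)}{\theta(z^{-2};p)}.
\end{equation}
To check it, note that $g(pz)=g(z)$ by \eqref{theta}. The sum
$G(z)=g(z)+g(1/z)$ has at most simple poles, at points $z_0$ with
$z_0^2\in p^{\mathbb Z}$. But $G(z_0e^y)=G(e^{-y}/z_0)=G(z_0e^{-y})$, and an
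even function of $y$ cannot have a simple pole at $y=0$. So $G$ is constant
by Liouville's theorem. Setting $z=a_1$ gives \eqref{add} when
$a_1^2\notin p^{\mathbb Z}$, and hence always, by continuity.

The right-hand side of \eqref{add} is nonzero, since $|p|<|a_ja_k|<1$.
Divide by it and multiply by $\rho(z;\mathbf a,h\mathbf b)$, which is
invariant under $z\mapsto1/z$. By \eqref{gamma} and \eqref{weight},
\[
\rho(z;\mathbf a,h\mathbf b)
=F(z;\mathbf a,\mathbf b)+F(1/z;\mathbf a,\mathbf b),
\]
where, with all indices running from $1$ to $3$,
\[
F(z;\mathbf a,\mathbf b)=\theta(z^2;q)\,\theta(Az;p)\,
\frac{\prod_j\Gamma(a_jz,\,qa_j/z,\,hb_jz,\,hb_j/z)}
{\prod_{j<k}\Gamma(qa_ja_k,\,qb_jb_k)\prod_{j,k}\Gamma(ha_jb_k)}.
\]
Thus $R(\mathbf a,h\mathbf b)=2\kappa\int_\T F(z;\mathbf a,\mathbf b)\,dz/z$.

The reflection $z\mapsto h/z$ turns the four arguments in the numerator into
$ha_j/z$, $ha_jz$, $qb_j/z$, $b_jz$. Also $\theta(q/z^2;q)=\theta(z^2;q)$
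and $\theta(hA/z;p)=\theta(Bz;p)$ by \eqref{theta}. Hence
\[
F(h/z;\mathbf a,\mathbf b)=F(z;\mathbf b,\mathbf a).
\]
For $|h|\leq|z|\leq1$ those four arguments have modulus less than $1$, so $F$
is holomorphic there. Its mean values over the circles $|z|=1$ and $|z|=|h|$
are therefore equal. This says that
$R(\mathbf a,h\mathbf b)=R(\mathbf b,h\mathbf a)$, which is \eqref{shift}
because $R$ is symmetric.

\smallskip
{\em Step 2. The function $R$ is constant.}
Eliminate $t_6$. Since $|pq|<|t_jt_k|<1$ for $j<k$, the function $R$ is
holomorphic on
\[
\Omega=\{(t_1,\dots,t_5):\ |t_j|<1,\ |t_1\cdots t_5|>|pq|\}.
\]
This open set is invariant under rotation of each coordinate. It is connected,
as the conditions on the numbers $\log|t_j|$ are convex. A holomorphic
function on such a set has a unique Laurent expansion, absolutely convergent
on the whole set \cite[Ch.~II, \S1]{ran}. Write
\[
R=\sum_{n\in\mathbb Z^5}c_n\,t_1^{n_1}\cdots t_5^{n_5}.
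\]
Let $a_1,a_2,a_3,b_1,b_2$ run independently over the circle of radius
$|p/h|^{1/6}<1$; then $b_3$ lies on it too. Comparison of the Fourier
coefficients in \eqref{shift} gives $c_nh^{n_4+n_5}=c_nh^{n_1+n_2+n_3}$.
So $c_n\neq0$ implies
\begin{equation}\label{support}
n_1+n_2+n_3=n_4+n_5.
\end{equation}
As $R$ is symmetric, every permutation of such an $n$ also satisfies
\eqref{support}. Exchanging $n_3$ and $n_4$ shows that $n_3=n_4$, and in the
same way all the $n_j$ are equal. Now \eqref{support} reads $3n_1=2n_1$.
Hence $n=0$, and $R=c_0$ on all of $\Omega$.

\smallskip
{\em Step 3. The constant is $1$.}
Take $\mathbf t=(ir,-ir,\tau,\tau,\tau,\tau)$, where $|pq|^{1/2}<r<1$ and
$\tau=(pq)^{1/4}r^{-1/2}$ with a fixed fourth root. For $z\in\T$ we have
$(1-ir/z)(1+irz)=|z-ir|^2$, and so
\[
\rho(z;\mathbf t)=\frac{1-r^2}{|z-ir|^2}\,H(r,z),
\]
where
\[
H(r,z)=\frac{\gamma(ir/z)\,\gamma(-irz)}{\gamma(r^2)}\cdot
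\frac{\Gamma(irz,-ir/z)}{\Gamma(z^{\pm2})}\cdot
\frac{\Gamma(\tau z^\pm)^4}{\Gamma(ir\tau,-ir\tau)^4}\cdot
\frac{1}{\Gamma(\tau^2)^6}.
\]
The function $H$ is jointly continuous for $|pq|^{1/2}<r\leq1$ and $z$ on the
closed upper half of $\T$. At $(r,z)=(1,i)$ its first factor equals
$\gamma(1)$ and the other three equal $1$. For the last factor this holds
because $\tau^4=pq$ gives $\Gamma(\tau^2)^2=1$. The symmetry $z\mapsto1/z$
and \eqref{gamma} now yield
\[
c_0=\frac{1}{2\pi}\int_0^\pi\frac{1-r^2}{|e^{i\varphi}-ir|^2}\,
\frac{H(r,e^{i\varphi})}{\gamma(1)}\,d\varphi .
\]
The first factor of the integrand is the Poisson kernel. It is positive, has
mean value $1$ on $\T$, and tends to zero uniformly outside any neighbourhood
of $i$ as $r\to1$. Letting $r\to1$, we get $c_0=H(1,i)/\gamma(1)=1$.
This proves \eqref{beta}.

\smallskip
{\em Step 4. Bailey pairs.}
For $w,z\in\T$ apply \eqref{beta} to the parameters
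\[
sw,\quad s/w,\quad tz,\quad t/z,\quad u,\quad pq/(t^2s^2u),
\]
which lie in the open unit disc by hypothesis. Use $\Gamma(pq/y)=1/\Gamma(y)$
in each factor that contains the sixth parameter. The result is
\begin{multline}\label{kernel}
\kappa\frac{\Gamma(t^2s^2,t^2suw^\pm)}{\Gamma(s^2,t^2,suw^\pm)}
\int_\T\frac{\Gamma(sw^\pm x^\pm,ux^\pm)}{\Gamma(x^{\pm2},t^2s^2ux^\pm)}
\,\Gamma(tx^\pm z^\pm)\frac{dx}{x}\\
=\Gamma(stw^\pm z^\pm)\frac{\Gamma(tuz^\pm)}{\Gamma(ts^2uz^\pm)}.
\end{multline}
Apart from $x^{\pm2}$, which is covered by \eqref{weight}, every argument of
$\Gamma$ here has modulus strictly between $|pq|$ and $1$. So all factors are
jointly continuous in $x,z,p,q$, and \eqref{kernel} also holds when $pq=0$.

Multiply \eqref{kernel} by $\kappa\,\alpha(z,t)\,dz/z$ and integrate over
$\T$. The kernel is bounded and $\alpha$ is integrable, so Fubini's theorem
applies. By \eqref{pair}--\eqref{b1} we obtain
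\[
\beta'(w,st)=\kappa\int_\T\Gamma(stw^\pm z^\pm)\,\alpha'(z,st)\frac{dz}{z}.
\qedhere
\]
\end{proof}

Several parts of this proof are borrowed. Step 4 is the argument of
\cite{spi:tree}. Step 1 is the one variable case of the computation in Rains's
second proof of the elliptic Selberg integral \cite[\S6]{rai:trans}. The same
shift is used for a hyperbolic integral in \cite{die-spi:unit}, and shifts by
$q^{1/2}$ were used earlier for the Askey--Wilson integral; see
\cite[\S2.6]{koo} and the work of Kalnins and Miller cited there. The idea of
finding the constant in the limit $t_1t_2\to1$ comes from the residue calculus
of \cite{die-spi:mm}, and the delta function behaviour of such kernels is known
from \cite{spi-war} and \cite{der-spi}. The contribution of this note is the
passage from \eqref{shift} to \eqref{beta} by Steps 2 and 3, which we have not
seen elsewhere. The whole argument compares with the earlier ones as follows.

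The proof in \cite{spi:short} starts from a telescoping relation, whose
certificate is checked by a four term theta function identity in five
parameters. Here, as in \cite{rai:trans}, the three term formula \eqref{add}
is enough.

To show that $R$ is constant, \cite{spi:short} and \cite[\S6]{rai:trans}
iterate shifts in both bases and use the density of an orbit. This requires
generic bases and a continuation of the integral in its parameters. Two
arguments with a single base are closer to Step 2. One, also given in
\cite{spi:short}, expands $R$ in powers of $p$, extends each coefficient to a
neighbourhood of $t_1=0$, and iterates the shift there. The other
\cite{ito-nou} assumes $|p|<|q|^{25/4}$, finds in $\Omega$ a product of annuli
containing a full period in each variable, and extends $R$ periodically to
$(\mathbb C^*)^5$. Both need a continuation in $p$ at the end. Step 2 uses
\eqref{shift} once, on a single torus. It does not iterate the shift, so it
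needs no extra room, and it applies directly to all nonzero bases, including
$p=q$.

To find the constant, \cite{spi:short}, \cite{rai:trans} and \cite{ito-nou}
move a contour across poles and pass to a limit in the residues. In Step 3 the
contour remains $\T$ and the parameters remain in $\Omega$. Thus the meromorphic
continuation of the integral never has to be constructed. The only change of
contour in the proof is between the two concentric circles of Step 1, which
have no pole between them.

The binary tree of identities in \cite{spi:tree} is generated by Theorem 1 and
a second rule, which also follows from \eqref{kernel}. That rule uses the given
pair at the parameter value $st$, and we state the hypothesis accordingly.

\begin{theorem}
Let $s,t,u$ be as in Theorem 1, and let $\alpha,\beta$ be an integral elliptic
Bailey pair with respect to $st$. For $w\in\T$ put
\begin{align*}
\alpha'(w,t)&=\kappa\frac{\Gamma(t^2s^2,uw^\pm)}
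{\Gamma(s^2,t^2,w^{\pm2},t^2s^2uw^\pm)}
\int_\T\frac{\Gamma(t^2sux^\pm,sw^\pm x^\pm)}{\Gamma(sux^\pm)}
\,\alpha(x,st)\frac{dx}{x},\\
\beta'(w,t)&=\frac{\Gamma(tuw^\pm)}{\Gamma(ts^2uw^\pm)}\,\beta(w,st).
\end{align*}
Then $\alpha',\beta'$ is an integral elliptic Bailey pair with respect to $t$.
\end{theorem}

\begin{proof}
Multiply \eqref{kernel} by $\kappa\,\alpha(w,st)\,dw/w$ and integrate over
$w\in\T$. The right-hand side becomes $\beta'(z,t)$. The kernel on the left is
bounded for $w,x\in\T$, so by Fubini's theorem the left-hand side becomes
$\kappa\int_\T\Gamma(tz^\pm x^\pm)\,\alpha'(x,t)\,dx/x$.
\end{proof}

The initial pair of \cite{spi:tree} is \eqref{beta} itself, with two of the
parameters equal to $tw$ and $t/w$. So the root of the tree and both of its
branching rules have been proved above. Step 2 uses only holomorphy, symmetry
and one shift, and it would be of interest to see how far it shortens the
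proofs of the elliptic beta integrals on root systems.

\end{document}
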